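# A second-order effective spin chain for strongly interacting spinor gases in an optical lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** The effective spin chain of Basak and Pu describes $N$-component fermions and bosons in a one-dimensional lattice to order $t^2/U$. We carry it to order $t^3/U^2$ and prove error bounds. To this order, the levels are those of free spinless fermions whose momenta solve Kepler's equation, with an eigenvalue of the first-order spin chain as the parameter. The resulting ground-state energy is correct up to $O(t^4/U^3)$ per particle, uniformly in the system size, and this order of error is optimal. The results hold on an open chain for either statistics, any $N$, arbitrary strongly repulsive couplings and any filling up to one. Integrability is not used.

## I. Introduction

Strongly repulsive particles in one dimension (1D) rarely pass one another. Their positions then behave as spinless fermions, while their ordered spins form a chain coupled by superexchange. This paper determines the first correction to that picture on a lattice and shows that the corrected energy stays accurate for large systems.

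*Continuum systems —* Effective spin chains were derived to first order in the inverse coupling in Refs. [1–3]. Agerskov, Reuvers and Solovej [4] proved the first-order ground-state energy of the dilute spin-$J$ Fermi gas in the thermodynamic limit. Their relative error has power $6/5$ in the diluteness parameter.

*Lattice systems —* For spin-$1/2$ fermions, the Bethe ansatz [5] gives the factorized ground state [6] and large-$U$ expansions [7]. It fails for the Hubbard chain with more components and for bosons [8]. For those models, Basak and Pu [9] derived a spin chain at order $t^2/U$, which has since been extended to anyons at the same order [10]. Their derivation uses degenerate perturbation theory. For $M$ particles on $L$ sites, the perturbation has size $Mt^2/U$, whereas the charge gap at fixed fractional filling is of order $t/L$. The argument is therefore uncontrolled for long chains.

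Here we obtain the next order in closed form (Theorem 1) and prove a remainder bound for the ground-state energy at every system size (Theorem 2). For spin-$1/2$ fermions, the formulas are those suggested by expanding the Bethe equations. The new content is that they hold for all the nonintegrable models of Ref. [9], with proof. To our knowledge, even the first-order term had not been proved for those models in the thermodynamic limit at fractional filling.

The proof uses several existing ideas:

- the local Schrieffer–Wolff transformation [11];
- the phase operators of Ref. [12];
- the bilocal deformations of Bargheer, Beisert and Loebbert [13].

These deformations are lattice versions of $T\bar T$ flows [14], which are known to change the effective length of a system [15]. We apply such a flow to the spin-chain Hamiltonian and the particle current, with finite-size error estimates.

Section II sets up the model, Sec. III gives the second-order spin chain, Sec. IV treats the ground state, and Sec. V summarizes. The appendices prove the lemmas.

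## II. System

We consider $N$-component fermions or bosons on an open chain, with $H=H_t+W$, $W=\sum_xW_x$, and

$$
H_t=-t\sum_{x=1}^{L-1}\sum_\alpha\big(c^\dagger_{x\alpha}c_{x+1,\alpha}+\text{H.c.}\big),\qquad
W_x=\sum_{\alpha<\beta}U_{\alpha\beta}n_{x\alpha}n_{x\beta}+\sum_\alpha\frac{V_\alpha}{2}n_{x\alpha}(n_{x\alpha}-1). \tag{1}
$$

The population of each component is fixed, with total $1\le M\le L$. Let $U>0$ be the smallest coupling. For fermions the $V_\alpha$ have no effect, and we set them equal to $U$.

We put $t=1$ and assume that $\epsilon=1/U$ is below a small absolute constant. The symbol $O(\cdot)$ denotes a norm bound whose constant is independent of $L$, $M$, $N$, the populations and the couplings.

*Mapping:* Let $P$ project onto states with at most one particle per site. Such a state is described by the ordered spins $m=1,\dots,M$ and the gaps $l=0,\dots,M$. Gap $l$ counts the empty sites between particles $l$ and $l+1$, with the walls acting as particles $0$ and $M+1$.

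Let $e_l$ lower gap $l$ by one with unit amplitude, and let $\Pi_l$ project onto zero gap. Then

$$
e_le_l^\dagger=1,\qquad [e_l,e_l^\dagger]=\Pi_l,\qquad e_l\Pi_l=0. \tag{2}
$$

Operators with an index out of range are zero. The operator $R_m=e_{m-1}^\dagger e_m$ moves particle $m$ one site to the right. Define

$$
T_m=R_m+R_m^\dagger,\qquad K_m=R_m-R_m^\dagger,\qquad T=-\sum_mT_m,\qquad J=\sum_mK_m .
$$

Then $T=PH_tP$ is the spinless-fermion hopping. Its ground state $\varphi$ has energy $E_0=-2\sum_{\nu=1}^M\cos k^0_\nu$, where $k_\nu^0=\pi\nu/(L+1)$.

On the spins, define

$$
g_l=(1\pm\mathcal E_l)\,\hat U_l^{-1}\quad(1\le l<M),\qquad Q=\sum_lg_l . \tag{3}
$$

Here $\mathcal E_l$ exchanges spins $l$ and $l+1$, and $\hat U_l$ multiplies their state $|\alpha\beta\rangle$ by $U_{\alpha\beta}$, with $U_{\alpha\alpha}=V_\alpha$. The upper sign is for bosons and the lower for fermions. In both cases $0\le g_l\le2\epsilon$.

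The Hamiltonian of Ref. [9] is $E_0-\sum_l\langle\varphi|\hat C_l|\varphi\rangle g_l$, where

$$
\hat C_l=\Pi_l\big(2+e_{l-1}^\dagger e_{l+1}+e_{l-1}e_{l+1}^\dagger\big),\qquad 0\le l\le M .
$$

These operators obey an exact force balance (Appendix A),

$$
[K_m,T]=\hat C_{m-1}-\hat C_m . \tag{4}
$$

All the coefficients $\langle\varphi|\hat C_l|\varphi\rangle$ are therefore equal to the wall value

$$
\mathcal C=\langle\varphi|2\Pi_M|\varphi\rangle=\frac4{L+1}\sum_{\nu=1}^M\sin^2k_\nu^0 . \tag{5}
$$

We assign position $m$ to spin $m$ and position $l'=l+\frac12$ to gap $l$. For operators $y_a$ indexed by position, $y_{<b}$ is the sum over $a<b$ plus $\frac12y_b$. The sum $y_{>b}$ is defined likewise.

## III. Second-Order Effective Spin-Chain Hamiltonian

For $0\le\sigma\le4\epsilon L$, let $k_\nu(\sigma)\in(0,\pi)$ be the unique solution of Kepler's equation

$$
(L+1)\,k_\nu+2\sigma\sin k_\nu=\pi\nu,\qquad \nu=1,\dots,L. \tag{6}
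$$

**Theorem 1.** *Let $\mathcal A$ range over the $M$-element subsets of $\{1,\dots,L\}$, and let $\sigma$ range over the eigenvalues of $Q$ at the given populations, with multiplicity. The numbers*

$$
-2\sum_{\nu\in\mathcal A}\cos k_\nu(\sigma) \tag{7}
$$

*can be matched injectively with eigenvalues of $H$, counted with multiplicity, with errors $O(\epsilon^3M^2)$. If $\epsilon M$ is below an absolute constant, the matched eigenvalues are the lowest ones of $H$.*

With $\eta=2\sigma/(L+1)$, expanding Eq. (6) gives

$$
-2\cos k_\nu=-2\cos k_\nu^0-2\eta\sin^2k_\nu^0+3\eta^2\sin^2k_\nu^0\cos k_\nu^0+O(\eta^3). \tag{8}
$$

For the Fermi sea $\mathcal A=\{1,\dots,M\}$, the spin chain is therefore

$$
\boxed{\,H_{\rm SC}=E_0-\mathcal C\,Q+\mathcal D\,Q^2,\qquad
\mathcal D=\frac{12}{(L+1)^2}\sum_{\nu=1}^M\sin^2k^0_\nu\cos k^0_\nu .\,} \tag{9}
$$

The first two terms are the result of Ref. [9]. The correction is a function of $Q$ alone, so a diagonalization of the first-order chain gives the second-order levels as well.

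The derivation has three steps.

*Step 1: Removing multiple occupancy.* Introduce the three-particle shift $G_m=e_{m-2}^\dagger\Pi_{m-1}\Pi_me_{m+1}$, and set

$$
\Gamma_m=G_m+G_m^\dagger,\qquad \Lambda_m=G_m-G_m^\dagger,\qquad w_m=[g_{m-1},g_m],
$$

$$
\Xi_l=\Gamma_l+\Gamma_{l+1}-\{T_l+T_{l+1},\hat C_l\}.
$$

For a lattice interval $Z$, let $n_Z$ be its particle number and let $P_Z$ forbid multiple occupancy in it. We write $P_Z^\perp=1-P_Z$.

**Lemma 1** (Appendix B). *There is an anti-Hermitian $S$ such that*

$$
e^SHe^{-S}=W+\sum_{|Z|\le4}D_Z+O(\epsilon^3M). \tag{10}
$$

*Each $D_Z$ acts in $Z$ and depends only on the Hamiltonian in $Z$. It conserves the populations, commutes with $P_Z$, and obeys $\pm D_Z\le O(1)\,n_Z$. On the range of $P$, the sum of the $D_Z$ is*

$$
H_{\rm eff}=T-\sum_lg_l\hat C_l-\frac14\sum_lg_l^2\,\Xi_l-\frac12\sum_m\{g_{m-1},g_m\}\Gamma_m+\frac12\sum_mw_m\Lambda_m . \tag{11}
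$$

*Step 2: Moving the spin–charge coupling to a wall.* Write $H_{\rm eff}=H_{\rm f}+H_{\rm d}$, where

$$
H_{\rm d}=-\frac12\sum_mw_m\mathcal J_m,\qquad
\mathcal J_m=\tfrac12\{K_m,\hat C_{m-1}+\hat C_m\}-\Lambda_m . \tag{12}
$$

This is a drag term between two currents. The operator $w_m$ is proportional to the spin-energy current, and $\mathcal J_m$ is the current of a conserved quantity of $T$. Specifically, set $I_{l'}=\hat C_l$ and $I_m=-K_m^2$. Appendix A shows that

$$
\Big[\sum_aI_a,T\Big]=0,\qquad \mathcal J_m=[I_{<m},T]. \tag{13}
$$

**Lemma 2** (Appendix C). *Let $M\le\epsilon^{-3}$, with $L$ arbitrary.*

*(a) Up to $O(\epsilon^3M)$, the operator $H_{\rm f}$ is unitarily equivalent to*

$$
\tilde H=T-\int_0^Qe^{uJ}\hat C_Me^{-uJ}\,du . \tag{14}
$$

*The integral is understood on each eigenspace of $Q$. The statement remains true if all $g_l$ are multiplied by a factor between $1/2$ and $2$.*

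*(b) $\pm H_{\rm d}\le\epsilon\,(T-E_0)+O(\epsilon^3M)$.*

*Step 3: Solving the wall problem.*

**Lemma 3** (Appendix D). *On the eigenspace $Q=\sigma\le4\epsilon L$, the operator $\tilde H$ describes free fermions with one-body levels $-2\cos k_\nu(\sigma)+O(\epsilon^3)$.*

*Proof of Theorem 1.* First let $M\le\epsilon^{-3}$, and put $Y=-\frac12\sum_mw_mI_{<m}$. This operator is anti-Hermitian, and $[Y,T]=H_{\rm d}$ by Eq. (13). Hence

$$
\frac{d}{ds}\,e^{-sY}(H_{\rm f}+sH_{\rm d})e^{sY}=-e^{-sY}\,[Y,\,H_{\rm f}-T+sH_{\rm d}]\,e^{sY}=O(\epsilon^3M^2).
$$

The bound holds because $Y$ has $O(M^2)$ terms of norm $O(\epsilon^2)$. Each fails to commute with only $O(1)$ local terms, of norm $O(\epsilon)$.

Lemmas 2(a) and 3 and Weyl's inequality now match the spectrum of $H_{\rm eff}$ with Eq. (7). For $M>\epsilon^{-3}$ the matching is immediate, since both spectra lie within $O(\epsilon M)$ of that of $T$.

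Lemma 1 transfers the matching to $H$. Finally, $\sum_ZD_Z=O(M)$, while $W\ge1/\epsilon$ outside the range of $P$. This gives the last statement. ∎

## IV. Ground State

For the ground state, the error is proportional to $M$ at every size.

**Theorem 2.** *Let $\sigma_*$ be the largest eigenvalue of $Q$ at the given populations. For all $1\le M\le L$, the ground-state energy of $H$ is*

$$
E=E_0-\mathcal C\sigma_*+\mathcal D\sigma_*^2+O(\epsilon^3M). \tag{15}
$$

*Proof.* Put $\Phi(L,M,\sigma)=-2\sum_{\nu\le M}\cos k_\nu(\sigma)$. This function decreases with $\sigma$, so the smallest number in Eq. (7) is $\Phi(L,M,\sigma_*)$. By Eq. (8), it suffices to prove $E=\Phi(L,M,\sigma_*)+O(\epsilon^3M)$. Let $\ell=\lfloor\epsilon^{-3}\rfloor$.

*At most $\ell$ particles.* The operator $H_{\rm f}[g]$ is $T$ plus terms linear and quadratic in $g$. For $z=\pm\epsilon$ we therefore have

$$
H_{\rm f}[g]+zT=(1+z)\,H_{\rm f}\big[g/(1+z)\big]+O(\epsilon^3M).
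$$

By Lemmas 2(a) and 3, the lowest eigenvalue of $H_{\rm f}+z(T-E_0)$ is

$$
(1+z)\,\Phi\Big(L,M,\frac{\sigma_*}{1+z}\Big)-zE_0+O(\epsilon^3M).
$$

By Eq. (8), this equals $\Phi(L,M,\sigma_*)+O(\epsilon^3M)$ for both signs of $z$. Lemma 2(b) places $H_{\rm eff}$ between the two operators, up to $O(\epsilon^3M)$. Thus

$$
\min\operatorname{spec}H_{\rm eff}=\Phi(L,M,\sigma_*)+O(\epsilon^3M)\qquad(M\le\ell). \tag{16}
$$

*Additivity.* The number of roots $k_\nu\le k$ is $(Lk+2\sigma\sin k)/\pi+O(1)$. For $\kappa\in[0,\pi]$, integrating this count against $2\sin k$ gives

$$
\sum_{\nu=1}^L\min(2\cos\kappa-2\cos k_\nu,\,0)=-L\omega_0-\sigma\omega_1+O(1),
$$

where

$$
\omega_0=\frac2\pi\int_0^\kappa k\sin k\,dk\ge0,\qquad \omega_1=\frac4\pi\int_0^\kappa\sin^2k\,dk\ge0 .
$$

Define the linear function $\Omega(L,M,\sigma)=-2M\cos\kappa-L\omega_0-\sigma\omega_1$. It follows that

$$
\Phi\ge\Omega-O(1),\qquad\text{and}\qquad \Phi=\Omega+O(1)\ \text{ if }\ L\kappa+2\sigma\sin\kappa=\pi M+O(1). \tag{17}
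$$

In the second case, the number of roots below $\kappa$ differs from $M$ by $O(1)$. From now on, fix $\kappa\in(0,\pi]$ such that $L\kappa+2\sigma_*\sin\kappa=\pi M$.

*Lower bound.* We have $W_x\ge Un_x(n_x-1)/2$. For $|Z|\le4$ this implies $n_ZP_Z^\perp\le O(\epsilon)\sum_{x\in Z}W_x$. Hence

$$
W+\sum_ZD_Z\ \ge\ \tfrac12W+\sum_ZP_ZD_ZP_Z .
$$

The right side conserves the set of multiply occupied sites and their contents. Suppose these sites hold $r$ particles in total. Then $W/2\ge Ur/4$, and the second term is the sum of the operators $H_{\rm eff}$ of the intervals between those sites.

In each interval, freeze every $(\ell+1)$-th particle and treat it as a wall. By Eq. (11), this changes the operator by $O(1)$ per frozen particle. The number of frozen particles is $f\le\epsilon^3M$.

We are left with at most $1+r+f$ independent open chains. In a sector of fixed lengths and populations, chain $b$ has parameters $(L_b,M_b,\sigma_b)$ with $M_b\le\ell$. These satisfy

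$$
\sum_bL_b\le L,\qquad \sum_bM_b=M-r-f,\qquad \sum_b\sigma_b\le\sigma_* .
$$

For the last inequality, concatenate the maximizing spin states, append the remaining spins, and use $g_l\ge0$.

If $r=f=0$, Eq. (16) applies directly. Otherwise, Eqs. (16) and (17) bound the energy of the sector from below by

$$
\frac{Ur}4+\sum_b\Omega(L_b,M_b,\sigma_b)-O(r+f+\epsilon^3M)
\ \ge\ \frac{Ur}{4}+\Phi(L,M,\sigma_*)-O(r+\epsilon^3M).
$$

The term $Ur/4$ absorbs $O(r)$, which proves the lower bound.

*Upper bound.* For $M\le\ell$, use Eqs. (10) and (16). Otherwise, divide the spins into $B=\lceil M/\ell\rceil$ consecutive blocks with $1\le M_b\le\ell$.

Deleting the bonds between blocks changes $Q$ by at most $2\epsilon(B-1)$, and the remaining operator conserves the populations of each block. Some assignment of populations therefore has largest block eigenvalues $\sigma_b$ with $0\le\sigma_*-\sum_b\sigma_b\le2\epsilon B$.

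Distribute this difference equally to obtain numbers $\tilde\sigma_b\le2\epsilon M_b$ that sum to $\sigma_*$. Choose the lengths

$$
L_b=\big\lfloor(\pi M_b-2\tilde\sigma_b\sin\kappa)/\kappa\big\rfloor .
$$

Then $L-B\le\sum_bL_b\le L$. Also $L_b\ge M_b$, because $\sin\kappa\le\pi-\kappa$.

Place the Hubbard ground states of these boxes side by side, leaving any remaining sites empty. Hopping between boxes has zero expectation. Each box satisfies the equality condition in Eq. (17), so

$$
E\le\sum_b\Omega(L_b,M_b,\sigma_b)+O(B+\epsilon^3M)\le\Phi(L,M,\sigma_*)+O(\epsilon^3M).\qquad∎
$$

*Results:* Let $L\to\infty$ with $M/L\to n$ and $\sigma_*/M\to\gamma$. Every limit point of the energy per site satisfies

$$
\frac{E}{Lt}=-\frac2\pi\sin\pi n-2n\gamma\Big(n-\frac{\sin2\pi n}{2\pi}\Big)+\frac4\pi\,n^2\gamma^2\sin^3\pi n+O\Big(n\,\frac{t^3}{U^3}\Big). \tag{18}
$$

Statistics, populations and couplings enter the displayed terms only through $\gamma$. The second-order term is positive for $0<n<1$ and $\gamma>0$, and it vanishes at unit filling.

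For balanced SU($N$) fermions, Sutherland's solution of the spin chain [16] gives

$$
\gamma=\frac{2t}{NU}\big[\psi(1)-\psi(1/N)\big],
$$

with $\psi$ the digamma function. For bosons with $V_\alpha=V\le U_{\alpha\beta}$, separated domains saturate the bound $g_l\le2t/V$, so $\gamma=2t/V$.

Two small systems, each with one fermion of each of two components, can be checked by hand.

- For $L=3$, the exact secular equation is $E^2+6E/(U-E)=2$. Its lowest root is $-\sqrt2-3\epsilon+3\epsilon^2/(2\sqrt2)+O(\epsilon^3)$. Equation (15) gives the same result, with $\sigma_*=2\epsilon$, $\mathcal C=3/2$ and $\mathcal D=3/(8\sqrt2)$.
- For $L=2$, the exact energy is $(U-\sqrt{U^2+16})/2=-4\epsilon+16\epsilon^3+\dots$, while Eq. (15) gives $-4\epsilon$. The power $\epsilon^3$ in Theorem 2 therefore cannot be improved.

## V. Summary

Through order $t^3/U^2$, the spins shift the levels of a strongly repulsive lattice gas only through the eigenvalue of one operator, $Q$. This eigenvalue displaces a wall by a momentum-dependent amount. The resulting spin chain, Eq. (9), gives the ground-state energy to $O(t^4/U^3)$ per particle at all system sizes, for fermions and bosons alike.

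*Future Avenues:* The results concern energies on an untrapped open chain, and we have not evaluated the absolute constants. For excited levels, the drag term $H_{\rm d}$ leaves an error proportional to $M^2$, which may not be optimal. Traps, correlation functions and fillings above one are not treated here.

## Appendix A: Operator Identities

Equation (2) gives

$$
[R_m,R_m^\dagger]=\Pi_m-\Pi_{m-1},\qquad [R_l,R_{l+1}]=e_{l-1}^\dagger\Pi_le_{l+1},\qquad [R_l,R_{l+1}^\dagger]=0 .
$$

Moves of particles that are further apart commute. Summing these relations proves Eq. (4).

The operator $\hat C_l$ commutes with $R_m$ unless $l-1\le m\le l+2$. At the two ends of this range,

$$
[R_{l-1},\hat C_l]=G_l,\qquad [R_{l+2},\hat C_l]=-G_{l+1}. \tag{A1}
$$

The operator $A_l=R_l+R_{l+1}^\dagger$ contains the factor $e_l$, so $A_l\hat C_l=0$. Since $K_l-K_{l+1}=A_l-A_l^\dagger$ and $T_l+T_{l+1}=A_l+A_l^\dagger$,

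$$
[K_l-K_{l+1},\hat C_l]=-\{T_l+T_{l+1},\hat C_l\},\qquad
[T_l+T_{l+1},\hat C_l]=\{K_{l+1}-K_l,\hat C_l\}. \tag{A2}
$$

Put $\mathcal J_m^-=\{K_m,\hat C_{m-1}\}-\Lambda_m$ and $\mathcal J_m^+=\{K_m,\hat C_m\}-\Lambda_m$. Equations (4), (A1) and (A2) give

$$
[K_m^2,T]=\mathcal J_m^--\mathcal J_m^+,\qquad [\hat C_l,T]=\mathcal J_{l+1}^--\mathcal J_l^+,
$$

with $\mathcal J_0^+=\mathcal J_{M+1}^-=0$. The sums telescope, and $\mathcal J_m=\frac12(\mathcal J_m^-+\mathcal J_m^+)$. This proves Eq. (13).

## Appendix B: Effective Hamiltonian

*Construction.* Expand in powers of $H_t$, with $S=S_1+S_2+S_3$. The order-$n$ part of $e^SHe^{-S}$ is $[S_n,W]+\sum_ZO_Z^{(n)}$. Here $O_Z^{(n)}$ collects the terms built from $H_t,W,S_1,\dots,S_{n-1}$ whose hopping bonds have union $Z$. With $W_Z=\sum_{x\in Z}W_x$, choose

$$
S_n=\sum_Z\Big(W_Z^{-1}P_Z^\perp O^{(n)}_ZP_Z-\text{H.c.}\Big).
$$

Then $[S_n,W]$ cancels the part of each $O_Z^{(n)}$ that is off-diagonal with respect to $P_Z$. We define $D_Z$ as the sum of the diagonal parts for $n\le3$.

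For either statistics and any $N$, the hopping on a bond $Z$ is bounded by $n_Z$. Also $W_Z\ge U$ on the range of $P_Z^\perp$, and $n_Z\le|Z|$ on the range of $P_Z$.

By induction, the terms of $S_n$ have norm $O(\epsilon^n)$. Each nested commutator of order $n$ conserves the number $n_Z$ on its support and is bounded by $O(\epsilon^{n-1})n_Z$. The operator $W$ enters only through the commutators $[S_n,W]$, so no upper bound on the couplings is needed.

Apply Taylor's formula in $\operatorname{ad}_S$, whose remainder is at most $\|\operatorname{ad}_S^4H\|/24$. Every discarded term has order at least four, and the $n_Z$ sum to $O(M)$. This proves Eq. (10).

*The low-energy block.* Write $H_{\rm eff}=T+h_1+h_2$ and $P^\perp e^{-S}P=\xi_1+\xi_2+\dots$, where $\xi_1=-W^{-1}P^\perp H_tP$. Since $PS_nP=0$, we have $Pe^{-S}P=P-\frac12\xi_1^\dagger\xi_1$ through second order.

The identity $He^{-S}P=e^{-S}PH_{\rm eff}$ holds through third order. Its $P^\perp$ component gives $W\xi_2=\xi_1T-P^\perp H_t\xi_1$. Its $P$ component then gives

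$$
h_1=-\xi_1^\dagger W\xi_1,\qquad h_2=\xi_1^\dagger H_t\xi_1-\tfrac12\{\xi_1^\dagger\xi_1,T\}. \tag{B1}
$$

To evaluate these operators, let $|y;\chi\rangle$ be the state $c^\dagger_{y_1\alpha_1}\cdots c^\dagger_{y_M\alpha_M}|0\rangle$, extended linearly to spin states $\chi$. If $y$ is ordered with a single coincidence $y_l=y_{l+1}$, then

$$
\langle y;\chi'|y;\chi\rangle=\langle\chi'|1\pm\mathcal E_l|\chi\rangle,\qquad W|y;\chi\rangle=|y;\hat U_l\chi\rangle .
$$

Describe $y$ by its gaps, setting gap $l$ to zero. One hop produces it through $B_l=\Pi_l(e_{l-1}^\dagger+e_{l+1}^\dagger)$, and $B_l^\dagger B_l=\hat C_l$. Using $(1\pm\mathcal E_l)\hat U_l^{-2}=g_l^2/2$, we obtain

$$
h_1=-\sum_lg_l\hat C_l,\qquad \xi_1^\dagger\xi_1=\frac12\sum_lg_l^2\hat C_l .
$$

Two processes contribute to $\xi_1^\dagger H_t\xi_1$.

(i) *A particle outside the pair hops.* This gives $\frac12g_l^2B_l^\dagger T'B_l$, with $T'=T+T_l+T_{l+1}$. Equation (2) yields $B_l^\dagger[T',B_l]=-G_l-G_{l+1}^\dagger$, so

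$$
B_l^\dagger T'B_l-\tfrac12\{\hat C_l,T\}=-\tfrac12\Xi_l .
$$

Together with the anticommutator in Eq. (B1), this process contributes $-\frac14\sum_lg_l^2\Xi_l$.

(ii) *One member of the pair $(m-1,m)$ hops onto the adjacent particle $m+1$.* The two choices of member supply the factor $1\pm\mathcal E_{m-1}$. Overall, three adjacent particles move one site to the right, with amplitude $-g_mg_{m-1}$. Adding the reverse process gives

$$
-G_mg_mg_{m-1}+\text{H.c.}=-\tfrac12\{g_{m-1},g_m\}\Gamma_m+\tfrac12w_m\Lambda_m .
$$

These terms add up to Eq. (11). ∎

## Appendix C: Bilocal Flow

A *local term of order $n$ at $a$* is a polynomial in the $e_l,e_l^\dagger$ with spin-matrix coefficients. It acts within a bounded distance of position $a$, conserves the total gap and the populations, and has norm $O(\epsilon^n)$. We write $A\circ B=\frac12\{A,B\}$.

On one gap, define $\tau(A)=\lim_{r\to\infty}\langle r|A|r\rangle$. This state is tracial on polynomials in $e,e^\dagger$, because their commutators have finite rank. Extend $\tau$ as a product state, using the normalized trace on each spin.

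**Lemma 4.** *If local terms $y_a$ satisfy $\tau(y_a)=0$ and $\sum_ay_a=0$, then $y_{<b}$ is a local term of the same order at $b$.*

*Proof.* Since $y_{<b}=-y_{>b}$, this operator acts within a bounded window around $b$. Applying $\tau$ outside the window is a contraction that leaves it unchanged. The same map annihilates all but $O(1)$ of the terms $y_a$. ∎

**Lemma 5.** *Let $q_a$ be Hermitian local terms of order one acting only on spins. Let $j_a$ be anti-Hermitian local terms of order zero acting only on gaps. Denote their sums by $Q_0$ and $J_0$.*

*Suppose that $[J_0,T]=F_{\rm L}-F_{\rm R}$. Here $F_{\rm L}$ and $F_{\rm R}$ are Hermitian local terms of order zero at the two ends, which act only on gaps and have $\tau(F_{\rm L})=\tau(F_{\rm R})=0$.*

*Then there are sums $\mathcal H_1,\mathcal H_2$ of local terms of orders one and two, with $\mathcal H_1=-\sum_aq_a([j_{>a},T]+F_{\rm R})$, that have the following property. For $M\le\epsilon^{-3}$, the operator $T+\mathcal H_1+\mathcal H_2$ is unitarily equivalent, up to $O(\epsilon^3M)$, to*

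$$
T-\int_0^{Q_0}e^{uJ_0}F_{\rm R}e^{-uJ_0}\,du .
$$

*Proof. The formal flow.* Let $q_a,j_a$ now be formal power series in $s$ with the given initial values. Within this proof, $Q$ and $J$ denote their sums. Put

$$
X=-\sum_aq_a\circ j_{>a},\qquad \mathcal L_a(Y)=-[q_{<a},Y]\circ j_a-q_a\circ[j_{>a},Y],
$$

so that $[X,Y]=\sum_a\mathcal L_a(Y)$. Define the series recursively by

$$
\partial_sq_a=\mathcal L_a(Q),\qquad \partial_sj_a=\mathcal L_a(J),\qquad \partial_s\mathcal U=X\mathcal U,\quad \mathcal U(0)=1. \tag{C1}
$$

These equations preserve the Hermiticity of $q_a$ and the anti-Hermiticity of $j_a$. They also imply that $Q$ and $J$ are the conjugates of $Q_0$ and $J_0$ by $\mathcal U$. Next, set

$$
\tilde F(s)=e^{sQ_0J_0}F_{\rm R}(0)e^{-sQ_0J_0},\qquad \tilde{\mathcal H}(s)=T-Q_0\int_0^s\tilde F(u)\,du .
$$

Then $[J_0,\tilde{\mathcal H}]=F_{\rm L}(0)-\tilde F$. Let $F_{\rm L}(s)$, $F_{\rm R}(s)$ and $\mathcal H(s)=\sum_ns^n\mathcal H_n$ be the conjugates of $F_{\rm L}(0)$, $\tilde F$ and $\tilde{\mathcal H}$ by $\mathcal U$.

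By conjugation, $Q$ commutes with $J,\mathcal H,F_{\rm L},F_{\rm R}$. Likewise $[J,\mathcal H]=F_{\rm L}-F_{\rm R}$ and $\tau(F_{\rm L})=\tau(F_{\rm R})=0$. Differentiation gives

$$
\partial_sF_{\rm L}=[X,F_{\rm L}],\qquad \partial_sF_{\rm R}=[X+Q\circ J,F_{\rm R}], \tag{C2}
$$

$$
\partial_s\mathcal H=[X,\mathcal H]-Q\circ F_{\rm R}=-\sum_a(d_a\circ j_a+q_a\circ c_a), \tag{C3}
$$

where $d_a=[q_{<a},\mathcal H]$ and $c_a=[j_{>a},\mathcal H]+F_{\rm R}$.

*Locality.* We claim that the coefficients of $s^n$ are local. For $q_a$ they have order $n+1$. For $j_a$, $F_{\rm L}$, $F_{\rm R}$ and the terms of $\mathcal H$ they have order $n$.

Assume this through $s^n$. Commutators have $\tau=0$, so Lemma 4 applies to the relations

$$
[Q,Q]=[Q,J]=[J,J]=[Q,\mathcal H]=0,\qquad [J,\mathcal H]-F_{\rm L}+F_{\rm R}=0 .
$$

It shows that every commutator in $\mathcal L_a(Q)$ and $\mathcal L_a(J)$ is local at $a$ through $s^n$, as are $d_a$ and $c_a$. Equations (C1) and (C3) then give locality at the next order.

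For $F_{\rm L}$, we have $[q_{<a},F_{\rm L}]=-[q_{>a},F_{\rm L}]$. Hence $\mathcal L_a(F_{\rm L})$ vanishes unless $a$ is near the left end. The mirror argument applies to $F_{\rm R}$, since $X+Q\circ J=\sum_aq_a\circ j_{<a}$. This completes the induction.

*Truncation.* Truncate $q_a,j_a,F_{\rm R},\mathcal H$ after $s^{14}$, and build $X$ from the truncated terms. For $0\le s\le1$, the equations for $Q$, $J$, $F_{\rm R}$ and $\mathcal H$, in their commutator form, hold up to $O(\delta)$ with $\delta=\epsilon^{15}M^3$. Indeed, each defect contains $O(M^3)$ products of total order at least fifteen.

Let $\mathcal U$ now be the actual unitary solution of $\partial_s\mathcal U=X\mathcal U$. Integrating the equations in turn, and using $Q,J=O(M)$ and $F_{\rm R}=O(1)$, gives

$$
\mathcal U^\dagger Q\,\mathcal U=Q_0+O(\delta),\qquad \mathcal U^\dagger J\,\mathcal U=J_0+O(\delta),
$$

$$
\mathcal U^\dagger F_{\rm R}\,\mathcal U=\tilde F+O(M\delta),\qquad \mathcal U^\dagger\mathcal H\,\mathcal U=\tilde{\mathcal H}+O(M^2\delta).
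$$

For $M\le\epsilon^{-3}$, we have $M^2\delta\le\epsilon^3M$. Set $s=1$ and drop the terms $\mathcal H_n=O(\epsilon^nM)$ with $3\le n\le14$. ∎

*Proof of Lemma 2(a).* Take $q_{l'}=g_l$ and $j_m=K_m$. By Eq. (4), the hypotheses hold with $F_{\rm L}=\hat C_0$ and $F_{\rm R}=\hat C_M$. It remains to show that $T+\mathcal H_1+\mathcal H_2=H_{\rm f}$. Superscripts denote coefficients of powers of $s$, and $J=\sum_mK_m$ again.

At zeroth order,

$$
d_a^{(0)}=0,\qquad c_{l'}^{(0)}=\hat C_l,\qquad c_m^{(0)}=\bar C_m:=\tfrac12(\hat C_{m-1}+\hat C_m).
$$

Thus $\mathcal H_1=-\sum_lg_l\hat C_l$. Equations (C1) and (C2) give

$$
q_m^{(1)}=-w_mK_m,\qquad j_{l'}^{(1)}=g_l[K_l,K_{l+1}],\qquad F_{\rm R}^{(1)}=0,
$$

and $q^{(1)}_{l'}=j_m^{(1)}=0$. Using Eq. (4),

$$
[q^{(0)}_{<m},\mathcal H_1]=-\sum_{k\le m}w_k\hat C_k+\sum_{k<m}w_k\hat C_{k-1},
$$

$$
[q^{(1)}_{<m},T]=-\sum_{k<m}w_k(\hat C_{k-1}-\hat C_k)-\tfrac12w_m(\hat C_{m-1}-\hat C_m).
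$$

Their sum is $d_m^{(1)}=-w_m\bar C_m$.

For $1\le k<M$, apply the Jacobi identity to $\hat C_k=[K_{>k'},T]+\hat C_M$. The wall terms cancel, leaving $[J,\hat C_k]=[[K_k,K_{k+1}],T]$. With $\theta$ the step function and $\theta(0)=\frac12$, it follows that

$$
c_{l'}^{(1)}=\sum_kg_k\big[\theta(k-l)J-K_{>l'},\,\hat C_k\big]
=g_{l+1}\Gamma_{l+1}+g_{l-1}\Gamma_l+\tfrac12g_l\Xi_l .
$$

Only $|k-l|\le1$ contributes, and we used Eqs. (A1) and (A2). Equation (C3) now gives

$$
2\mathcal H_2=\sum_mw_m\{K_m,\bar C_m\}-\sum_m\{g_{m-1},g_m\}\Gamma_m-\frac12\sum_lg_l^2\Xi_l .
$$

By Eqs. (11) and (12), this is twice the second-order part of $H_{\rm f}$. The calculation is unchanged if the $g_l$ are rescaled. ∎

*Proof of Lemma 2(b).* Take $q_m=\pm iw_m/(2\epsilon)$ and $j_a=iI_a$. By Eq. (13), Lemma 5 applies with $F_{\rm L}=F_{\rm R}=0$ and $\mathcal H_1=\pm H_{\rm d}/\epsilon$. Since $\mathcal H_2=O(\epsilon^2M)$,

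$$
T\pm H_{\rm d}/\epsilon\ \ge\ E_0-O(\epsilon^2M).
$$

Multiplying by $\epsilon$ gives the claim. ∎

## Appendix D: Wall Problem

The case $L=1$ is trivial, so let $L\ge2$. Let $\mathsf r$ be the one-body right shift on $\{1,\dots,L\}$, and put $\mathsf h=-\mathsf r-\mathsf r^\dagger$ and $\mathsf j=\mathsf r-\mathsf r^\dagger$. The operators $T$, $J$ and $\hat C_M$ are the second quantizations of $\mathsf h$, $\mathsf j$ and $2|L\rangle\langle L|$.

Set $u_a=e^{a\mathsf j}|1\rangle$ and $v_a=e^{a\mathsf j}|L\rangle$. Then $\tilde H$ is the second quantization of $\mathsf h_\sigma$, where

$$
\mathsf h_a=\mathsf h-2\int_0^a|v_b\rangle\langle v_b|\,db
=e^{a\mathsf j}\mathsf he^{-a\mathsf j}-2\int_0^a|u_b\rangle\langle u_b|\,db . \tag{D1}
$$

The second form follows from $[\mathsf j,\mathsf h]=2|1\rangle\langle1|-2|L\rangle\langle L|$.

Crossing the chain requires $L-1$ hops. Hence, for $a,b\in[0,\sigma]$,

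$$
|\langle u_a|v_b\rangle|\le\rho:=\frac{(2\sigma)^{L-1}e^{2\sigma}}{(L-1)!}\le(C\epsilon)^{L-1},
$$

with $C$ an absolute constant.

Fix $k$, and put $\phi_a(x)=\sin(kx+2a\sin k)$ and $\beta_a=\phi_a(L+1)$. On $\{1,\dots,L\}$ one has $(\partial_a+\mathsf j)\phi_a=\beta_a|L\rangle-\phi_a(0)|1\rangle$. We may therefore define

$$
\psi_a=\phi_0+\int_0^a\beta_bv_b\,db=e^{a\mathsf j}\phi_a+\int_0^a\phi_b(0)u_b\,db . \tag{D2}
$$

The second forms of Eqs. (D1) and (D2), together with $\mathsf h|L\rangle=\mathsf j|L\rangle$, give

$$
\langle v_a|\psi_a\rangle=\phi_a(L)+O(\sigma\rho),\qquad \mathsf h_av_a=\mathsf jv_a+O(\sigma\rho).
$$

The residual $z_a=(\mathsf h_a+2\cos k)\psi_a-\beta_av_a$ vanishes at $a=0$ and satisfies

$$
\partial_az_a=\big[-2\phi_a(L)+2\beta_a\cos k-\partial_a\beta_a\big]v_a+O(\sigma\rho).
$$

The bracket is zero by the sine addition formula. Thus $\|z_\sigma\|=O(\sigma^2\rho)$.

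Now take $k=k_\nu(\sigma)$, for which $\beta_\sigma=0$. The roots of Eq. (6) are separated from each other, and from $0$ and $\pi$, by at least $c/L$ for an absolute $c>0$. The first form of Eq. (D2) gives $\psi_\sigma(1)=\sin k_\nu+O(\sigma\rho)$, so $\|\psi_\sigma\|^{-1}=O(L)$.

Consequently, $\mathsf h_\sigma$ has an eigenvalue within $O(L\sigma^2\rho)=O(\epsilon^3/L^2)$ of $-2\cos k_\nu$. These $L$ target values are separated by at least a constant times $L^{-2}$. The corresponding eigenvalues are therefore distinct, and they exhaust the spectrum. ∎
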